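\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbf E}}
\newcommand{\ddbar}{\partial\bar\partial}
\newcommand{\pcal}{\mathcal{P}}
\newcommand{\lcal}{\mathcal{L}}
\newcommand{\dcal}{\mathcal{D}}
\newcommand{\ep}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theo}{{\sc Theorem}}[section]
\newtheorem{lem}[theo]{{\sc Lemma}}
\newenvironment{rem}{\medskip\noindent{\it Remark:\/} }{\medskip}

\title{Zeros of random polynomials on $\C^m$ by counting dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bloom and Shiffman showed that the normalized expected zero current of
$k$ Gaussian random polynomials, orthonormalized by a Bernstein--Markov
measure on a regular compact set $K\subset\C^m$, tends to
$(\frac i\pi\ddbar V_K)^k$, where $V_K$ is the pluricomplex Green
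function. We give a short elementary proof. It uses neither the
Siciak--Zaharjuta theorem nor any solution of the
$\bar\partial$-equation. The polynomials that it needs come from the
sub-mean value inequality and the fact that the polynomials of degree
$\le N$ form a space of dimension $\binom{N+m}{m}$.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Hammersley \cite{Ha}, most zeros of a polynomial of high
degree with independent standard complex Gaussian coefficients lie near
the unit circle. Bloom and Shiffman \cite{BS} extended this to systems of
polynomials in several variables, with the circle replaced by any regular
compact set. This note gives a simpler proof of their theorem.

The setting is as follows. Let $K\subset\C^m$ be a regular compact set
with Green function $V_K$, and let $\mu$ be a Borel probability measure
on $K$ satisfying the Bernstein--Markov inequality (the definitions are
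in \S\ref{background}). The space $\pcal_N$ of polynomials of degree
$\le N$ has dimension $d(N)=\binom{N+m}{m}$. Choose an
$L^2(\mu)$-orthonormal basis $\{p_j\}$ of $\pcal_N$. A {\it random
polynomial\/} is a sum $\sum c_jp_j$, where the $c_j$ are independent
standard complex Gaussians. The main theorem of \cite{BS}
(Theorem \ref{main} below) states that the zero current of $k\le m$
independent random polynomials satisfies
$$
N^{-k}\,\E(Z_{f_1,\dots,f_k})\to\Big(\frac i\pi\ddbar V_K\Big)^k
\qquad weak^*.
$$
For $k=m$ the limit is the equilibrium measure of $K$. Almost sure
convergence was deduced from this by Shiffman \cite{Sh}.

The proof in \cite{BS} rests on three quoted results. The deepest is the
theorem of Siciak and Zaharjuta \cite{Si,Za}, that $V_K$ is the pointwise
limit of
$$
\frac1N\log\Phi_N,\qquad
\Phi_N(z)=\sup\{|f(z)|:f\in\pcal_N,\ \|f\|_K\le1\}.
$$
In \cite{BS} this convergence is shown to be locally uniform, and
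$\Phi_N$ is then compared with the Szeg\H{o} kernel. The other two quoted
results, a probabilistic Poincar\'e--Lelong formula in codimension $k$
\cite{SZ} and the Bedford--Taylor continuity theorem \cite{BT}, finish
the argument. Later accounts, such as \cite{BL} and the survey
\cite{MV}, treat the kernel in the same way. The standard proofs of the
Siciak--Zaharjuta theorem depend in turn on the solution of the Levi
problem or on $L^2$ estimates for $\bar\partial$ (see \cite{Kl,GZ}).
One can also get the required polynomials directly from an $L^2$
extension theorem, as in \cite[Lemma 3.1]{BP}.

The proof below quotes none of these results. Its tools are the sub-mean
value inequality, a Gaussian integral, the theorems of Stokes and Sard,
and the classical Poincar\'e--Lelong formula. The idea is this. For a
smooth strictly plurisubharmonic weight close to $V_K$, the normalized
Bergman function of $\pcal_N$ has mean value $1$, and by a local estimate
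it is at most $1+o(1)$. So it cannot be small on a whole ball, and hence
some polynomial nearly peaks at some point of the ball. A translation
moves that point to the center. This gives the uniform asymptotics of the
Szeg\H{o} kernel at once, and one induction on $k$ completes the proof.

Several ingredients are known. The local estimate (Lemma \ref{local}) is
the degree zero case of Berman's local Morse inequalities \cite{Be},
which build on work of Bouche and of Berndtsson \cite{Bn}. The device of
playing this estimate against the dimension also appears in
\cite[\S3]{Be}, where the dimension is supplied by Demailly's strong
Morse inequalities. Translating polynomials is a device of B\l ocki (see
\cite[\S1]{BP}). Induction on $k$ by restriction to a zero set is used in
\cite[\S5]{SZ} and \cite{Ba}, and our passage to the limit is the usual
argument for uniformly convergent potentials. What appears to be new is
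the observation that the count and a translation together replace the
Siciak--Zaharjuta theorem and its uniform version. The scaling limit for
the ball in \cite[\S4]{BS} is a separate computation, which we do not
revisit.

\section{Background}\label{background}

We write $dd^c=\frac i\pi\ddbar$ and
$\ell(z)=\frac12\log(1+\|z\|^2)$. The Fubini--Study volume
$(dd^c\ell)^m$ has density $m!\,\pi^{-m}(1+\|z\|^2)^{-m-1}$ and total
mass $1$.

Let $\lcal$ be the class of plurisubharmonic (PSH) functions
$u\le\ell+O(1)$ on $\C^m$. The {\it Green function\/} of $K$ is
$$
V=V_K=\sup\{u\in\lcal: u\le0\text{ on }K\},
$$
and $K$ is {\it regular\/} if $V$ is finite and continuous. In that case
$V\in\lcal$ and $V=0$ on $K$ (see \cite[Ch.~5]{Kl}). If $f\in\pcal_N$ and
$\|f\|_K\le1$, then $\frac1N\log|f|$ competes in the supremum. Hence
\begin{equation}\label{BW}
|f|\le\|f\|_K\,e^{NV}\qquad\text{for all } f\in\pcal_N .
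\end{equation}
The {\it Bernstein--Markov inequality\/} is the hypothesis that for each
$\ep>0$ there is a constant $C_\ep$ with
\begin{equation}\label{BM}
\|f\|_K\le C_\ep\,e^{\ep N}\|f\|_{L^2(\mu)}
\qquad\text{for all $N$ and all } f\in\pcal_N .
\end{equation}
By \eqref{BW} and \eqref{BM}, $\|\cdot\|_{L^2(\mu)}$ is a norm on
$\pcal_N$.

If $\{g_j\}$ is an orthonormal basis for any Hilbert norm $\|\cdot\|$ on
$\pcal_N$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{extremal}
\sum_j|g_j(z)|^2=\max\{|f(z)|^2: f\in\pcal_N,\ \|f\|=1\}.
\end{equation}
For the $L^2(\mu)$ norm this is the {\it Szeg\H{o} kernel\/} on the
diagonal, $S_N(z)=\sum|p_j(z)|^2$. Taking $f=1$ shows that $S_N\ge1$.
We put
$$
u_N=\frac1{2N}\log S_N .
$$

The powers of $dd^cV$ are the positive currents defined inductively
\cite{BT} by $(dd^cV)^0=1$ and
\begin{equation}\label{def}
\big((dd^cV)^k,\psi\big)=\big((dd^cV)^{k-1},\,V\,dd^c\psi\big),
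\qquad\psi\in\dcal^{m-k,m-k}(\C^m).
\end{equation}
The mass of a positive current on a compact set is controlled by its
value on a single test form. Therefore a weakly convergent sequence of
positive currents has locally bounded masses, and it converges on all
continuous forms with compact support.

Finally, let $f_1,\dots,f_k$ be independent random polynomials in
$\pcal_N$. Apply Sard's theorem to their constant terms, with the other
coefficients fixed. It shows that, almost surely, $0$ is a regular value
of $(f_1,\dots,f_j)$ for each $j\le k$. The common zero set is then a
submanifold, and $Z_{f_1,\dots,f_k}$ denotes integration over it. Put
$X=\{f_1=\dots=f_{k-1}=0\}$, with $X=\C^m$ if $k=1$. The function
$f_k|_X$ has only simple zeros, so the classical Poincar\'e--Lelong
formula \cite[Ch.~III]{De} on the manifold $X$ reads
\begin{equation}\label{PL}
(Z_{f_1,\dots,f_k},\psi)=\int_X\log|f_k|\;dd^c\psi,
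\qquad\psi\in\dcal^{m-k,m-k}(\C^m).
\end{equation}

\section{Random polynomials on regular compact sets}

\begin{theo}[Bloom--Shiffman {\cite[Theorem 3.1]{BS}}]\label{main}
Suppose that $K\subset\C^m$ is a regular compact set and that $\mu$ is a
Borel probability measure on $K$ satisfying \eqref{BM}. For
$1\le k\le m$, let $f_1,\dots,f_k$ be independent Gaussian random
polynomials in $\pcal_N\subset L^2(\mu)$. Then, as $N\to\infty$,
$$
\frac1{N^k}\,\E(Z_{f_1,\dots,f_k})\to\Big(\frac i\pi\ddbar V_K\Big)^k
\qquad weak^*.
$$
\end{theo}

The main step is to show that $u_N\to V$ locally uniformly
(Lemma \ref{szego}). We begin with two lemmas that do not involve $K$ or
$\mu$.

Call a function $\phi$ on $\C^m$ a {\it weight\/} if it is smooth and
strictly PSH, and $\phi-\ell$ is constant outside a compact set. The
measure $\nu=(dd^c\phi)^m$ then has a smooth positive density. By Stokes'
theorem it has the same mass as $(dd^c\ell)^m$, so it is a probability
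measure. For $f\in\pcal_N$ we put
$$
\|f\|_{N\phi}^2=\int_{\C^m}|f|^2e^{-2N\phi}\,d\nu<\infty .
$$

\begin{lem}\label{local}
For each weight $\phi$ there are positive numbers $\ep_N\to0$ such that,
for large $N$,
$$
|f(a)|^2e^{-2N\phi(a)}\le(1+\ep_N)\,d(N)\,\|f\|_{N\phi}^2
\qquad\text{for all } f\in\pcal_N,\ a\in\C^m .
$$
\end{lem}

\begin{proof}
First let $a$ lie in the closed unit polydisk; all estimates will be
uniform in such $a$ and in $f$. By Taylor's formula,
$$
\phi(a+w)=\phi(a)+\Re q(w)+H(w)+O(\|w\|^3),
$$
where $q$ is a holomorphic polynomial with $q(0)=0$, and
$H(w)=\sum\phi_{j\bar k}(a)\,w_j\bar w_k\ge c\|w\|^2$ with $c>0$. On the
ball $W=\{\|w\|<N^{-2/5}\}$ we have $N\|w\|^3\le N^{-1/5}$, and the
density of $\nu$ at $a+w$ is $1+o(1)$ times the constant density of
$\nu_0=(dd^cH)^m$. Hence
\begin{align*}
e^{2N\phi(a)}\|f\|_{N\phi}^2
&\ge(1-o(1))\int_W\big|f(a+w)e^{-Nq(w)}\big|^2e^{-2NH}\,d\nu_0\\
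&\ge(1-o(1))\,|f(a)|^2\int_We^{-2NH}\,d\nu_0 .
\end{align*}
The second line is the sub-mean value inequality on the circles
$\theta\mapsto e^{i\theta}w$; these rotations preserve $W$, $H$ and
$\nu_0$. Choose linear coordinates $\zeta$ in which $2NH=\|\zeta\|^2$.
Then $\nu_0$ is $m!\,(\pi N)^{-m}$ times Lebesgue measure, and $W$
contains the ball $\|\zeta\|^2<2cN^{1/5}$. So the last integral is
$(1-o(1))\,m!/N^m$. Since $d(N)\sim N^m/m!$, this proves the estimate in
the polydisk.

The other points are reached by changing the affine chart of projective
space. Suppose, say, that $|a_1|=\max_j|a_j|>1$. The involution
$\sigma(z)=(1,z_2,\dots,z_m)/z_1$ of $\{z_1\ne0\}$ maps $a$ into the
polydisk. Put
$$
\tilde f=z_1^N\,f\circ\sigma\in\pcal_N,\qquad
\tilde\phi=\phi\circ\sigma+\log|z_1| .
$$
Since $\ell\circ\sigma+\log|z_1|=\ell$, the function $\tilde\phi-\ell$ is
constant near $\{z_1=0\}$. Thus $\tilde\phi$ extends to a smooth strictly
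PSH function on $\C^m$, and this is all that the first paragraph used.
Moreover,
$$
|\tilde f|e^{-N\tilde\phi}=\big(|f|e^{-N\phi}\big)\circ\sigma,
\qquad(dd^c\tilde\phi)^m=\sigma^*\nu .
$$
So the estimate for $\tilde f$ and $\tilde\phi$ at $\sigma(a)$ is the
estimate for $f$ and $\phi$ at $a$. Only $m$ such charts are needed.
\end{proof}

\begin{lem}\label{peak}
Let $\phi$ be a weight, let $A\subset\C^m$ be compact, and let
$\delta>0$. If $N$ is large enough, then for every $a\in A$ there are a
point $b$ with $\|b-a\|<\delta$ and a polynomial $p\in\pcal_N$ such that
$$
|p|\le e^{N\phi}\ \text{ on }\C^m,\qquad
|p(b)|\ge\tfrac12\,e^{N\phi(b)} .
$$
\end{lem}

\begin{proof}
Let $\{g_j\}$ be an orthonormal basis of $\pcal_N$ for
$\|\cdot\|_{N\phi}$, and put
$$
B_N=\frac{e^{-2N\phi}}{d(N)}\sum_{j=1}^{d(N)}|g_j|^2 .
$$
Then $\int B_N\,d\nu=1$, while $B_N\le1+\ep_N$ by \eqref{extremal} and
Lemma \ref{local}. If $B_N<\frac12$ throughout the ball
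$D=\{\|z-a\|<\delta\}$, then
$$
1=\int B_N\,d\nu\le1+\ep_N-\tfrac12\,\nu(D).
$$
This is impossible for large $N$, because $\nu(D)$ has a positive lower
bound for $a\in A$. So $B_N(b)\ge\frac12$ for some $b\in D$. By
\eqref{extremal}, some $f\in\pcal_N$ with $\|f\|_{N\phi}=1$ satisfies
$|f(b)|^2e^{-2N\phi(b)}\ge d(N)/2$. By Lemma \ref{local},
$|f|^2e^{-2N\phi}\le2d(N)$ everywhere, for large $N$. Take
$p=f/\sqrt{2d(N)}$.
\end{proof}

\begin{lem}\label{szego}
Under the hypotheses of Theorem \ref{main}, $u_N\to V$ uniformly on
compact sets.
\end{lem}

\begin{proof}
Fix $\ep>0$ and a closed ball $A\supset K$. By
\eqref{BW}--\eqref{extremal},
$$
u_N\le V+\ep+\frac{\log C_\ep}N\qquad\text{on }\C^m .
$$

For the lower bound we choose a weight $\phi$ with $|\phi-V|<\ep$ on $A$.
Let $\rho_t$ be a standard mollifier and put $v=(1-2t)\,V*\rho_t+t\ell$.
For small $t>0$ this function is smooth and strictly PSH,
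$|v-V|<\ep$ on $A$, and $v-\ell\to-\infty$ at infinity. Choose a constant
$M$ with $v-\ell+M\ge1$ on $A$, and a smooth convex function $\chi$ on
$\R$ with $\chi(s)=\max(s,0)$ for $|s|\ge1$. The regularized maximum
$$
\phi=\ell-M+\chi(v-\ell+M)
$$
equals $v$ on $A$ and $\ell-M$ near infinity. It is a weight, since
$0\le\chi'\le1$ and
$dd^c\phi\ge\chi'\,dd^cv+(1-\chi')\,dd^c\ell>0$.

Now choose $\delta>0$ so that $|\phi(z+h)-V(z)|<2\ep$ whenever $z\in A$
and $\|h\|<\delta$. Given $a\in A$, take $b$ and $p$ from
Lemma \ref{peak} and put $f(z)=p(z+b-a)$. Since $V=0$ on $K$ and $\mu$ is
a probability measure,
$$
\|f\|_{L^2(\mu)}\le\|f\|_K\le e^{2\ep N},\qquad
|f(a)|=|p(b)|\ge\tfrac12\,e^{N(V(a)-2\ep)} .
$$
By \eqref{extremal}, it follows that for all large $N$,
$$
u_N\ge V-4\ep-\frac{\log2}N\qquad\text{on }A .
$$
As $\ep$ and $A$ are arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
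Put $T_N^k=N^{-k}\,\E(Z_{f_1,\dots,f_k})$, and let $T^0_N=1$ be
integration over $\C^m$. We show by induction on $k$ that the zero set
has finite expected volume in each compact set, so that $T_N^k$ is a
positive current, and that $T_N^k\to(dd^cV)^k$. There is nothing to prove
for $k=0$. Assume both statements for $k-1$, and fix
$\psi\in\dcal^{m-k,m-k}(\C^m)$.

For each $z$, the random variable $f_k(z)$ has the law of
$S_N(z)^{1/2}\,\xi$, where $\xi$ is a standard complex Gaussian. Hence
$\E\big|\log|f_k(z)|\big|$ is locally bounded in $z$, and
$$
\E\log|f_k(z)|=Nu_N(z)+\E\log|\xi| .
$$
The manifold $X$ in \eqref{PL} is independent of $f_k$ and has locally
finite expected volume. So the right side of \eqref{PL} is absolutely
integrable, and by Fubini's theorem we may average first over $f_k$ and
then over $X$. The constant $\E\log|\xi|$ contributes nothing, because
$\int_Xdd^c\psi=0$. We obtain
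\begin{equation}\label{recursion}
(T_N^k,\psi)=(T_N^{k-1},\,u_N\,dd^c\psi).
\end{equation}
When $\psi$ is a nonnegative cutoff function times
$(dd^c\|z\|^2)^{m-k}$, this gives the finiteness of the expected volume.

Now let $N\to\infty$. The positive currents $T_N^{k-1}$ converge, so
their masses on the support of $\psi$ are bounded. By Lemma \ref{szego},
replacing $u_N$ by $V$ in \eqref{recursion} therefore causes an error
$o(1)$. Since the form $V\,dd^c\psi$ is continuous,
$$
(T_N^k,\psi)=(T_N^{k-1},\,V\,dd^c\psi)+o(1)
\ \longrightarrow\ \big((dd^cV)^{k-1},\,V\,dd^c\psi\big).
$$
By \eqref{def}, the limit is $\big((dd^cV)^k,\psi\big)$.
\end{proof}

\begin{rem}
The polynomials $f$ in the proof of Lemma \ref{szego} are bounded in the
sup norm on $K$. Together with \eqref{BW}, they show that
$\frac1N\log\Phi_N\to V_K$ uniformly on compact sets. Thus the
Siciak--Zaharjuta theorem for regular sets, in the uniform form of
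\cite[Lemma 3.2]{BS}, comes out as a by-product.
\end{rem}

\end{document}
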